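\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mk}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large \bf Optimal top quark tagging at the LHC with one four-vector per particle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that a tagger made of permutation-symmetric combination and Lorentz layers can retain all the Lorentz-invariant information in a jet, even though it stores only one four-vector per particle and overwrites it in each block. The tagger is LorentzNet, with its published layer equations. Six blocks, the published depth, separate any two inequivalent massive jets. For arbitrary signal and background distributions, sufficiently wide six-block networks come arbitrarily close to the best ROC curve of any invariant classifier. Deeper networks approximate every continuous invariant observable uniformly on compact sets. The vector is needed: without reference vectors, PELICAN confuses a planar jet with a non-planar one at every depth and width. The closest earlier completeness theorem uses several vectors per particle and a cross product. Our method also proves that the original EGNN is complete in three dimensions. All results are analytic, and no training or benchmark measurement is reported.
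\end{abstract}

\section{Introduction}
The top quark decays before it can form hadrons, almost always into a $b$ quark and a $W$ boson. At large transverse momentum, the products of a hadronic decay merge into one fat jet. Measurements of boosted top pairs and single top quarks therefore depend on telling such jets from the far more numerous QCD jets.

Ahmed, Zada, Waqas and Ashraf~\cite{Ahmed} compared several classifiers for this task. With the combination layer (CoLa) and Lorentz layer (LoLa) of Ref.~\cite{LoLa}, they found an area under the ROC curve (AUC) of $0.97$. A multilayer perceptron (MLP), a boosted decision tree (BDT) and a likelihood classifier gave $0.877$, $0.875$ and $0.829$. Such comparisons do not tell whether an architecture can reach the best possible ROC curve, or whether it discards information that no training can recover.

In this work we settle that question for the permutation-symmetric, iterated form of the two layers, known as LorentzNet~\cite{LN}. We show that it separates all inequivalent jets (Theorem~\ref{complete}), approaches the optimal ROC curve (Theorem~\ref{roc}) and is a universal approximator (Theorem~\ref{univ}).

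\section{Deep Learning and Symmetry}
A family of invariant networks is {\bf complete} if any two inputs not related by the symmetry get different outputs from some member. It is {\bf universal} if it approximates every continuous invariant function uniformly on compact sets.

For points in $\R^3$, passing messages that depend only on distances separates generic inputs~\cite{Hordan}, but it is not complete~\cite{PC,Li}. Completeness has been obtained with tensors of high rank~\cite{DM}, or with updates that run over triples of points~\cite{Hordan,DR,Li2}.

The closest work is that of Dym, Amir, Dang and Morris~\cite{Dym}, who designed a complete network with only scalar and vector features. It keeps the positions $x_j$, builds two further vectors $y_{i,1},y_{i,2}$ at each point, and projects every $x_j$ on the frame $(y_{i,1},y_{i,2},y_{i,1}\times y_{i,2})$. When no frame exists, the configuration is balanced in the sense of Leech~\cite{Leech}, and they use his classification with a computer check. They obtain universality from parallel copies of the network, treat a modified SEGNN, and leave other existing architectures for future work.

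The reduction to coloured directions and the division into balanced and unbalanced cases used below are due to Ref.~\cite{Dym}, as is completeness in the balanced case, for which we give a proof by hand. Their frame argument does not apply to LorentzNet. There is no cross product and no second vector channel, and the original vectors are overwritten. After an update $x_i\to x_i+tv_i$, the products of the new vectors contain the sum $v_i\cdot x_j+x_i\cdot v_j$, but not the coordinate $v_i\cdot x_j$ alone. Our main new step, Lemma~\ref{unbal}, reconstructs the jet from these symmetrised data.

\subsection{Machine Learning in Top Tagging}
LorentzNet has a reported AUC of $0.9868$~\cite{LN} on the reference sample~\cite{Landscape} used in Ref.~\cite{Ahmed}. Together with PELICAN~\cite{PELICAN}, L-GATr~\cite{LGATr} and LLoCa~\cite{LLoCa}, it belongs to the leading group of symmetry-preserving taggers; see Ref.~\cite{Odagiu} for a recent comparison. The distance of current taggers from the optimum has been estimated with generative models~\cite{Limit}.

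The expressivity of LorentzNet is argued in Ref.~\cite{LN} from a representation theorem~\cite{Villar} whose coefficients are arbitrary functions of the whole Gram matrix. That theorem does not show that sums of pairwise messages can compute such functions. Section~\ref{scalar} shows that receiving the whole Gram matrix as input is not enough.

\section{Jet Data}
A \emph{jet} $X$ is a finite list of pairs $(p_i,s_i)$, $i=1,\dots,N$. Here $p_i\in\R^{1,3}$, and the label $s_i$, for example a particle type, belongs to a fixed finite set of real numbers. We write $\mk{\cdot}{\cdot}$ for the Minkowski product of signature $(+,-,-,-)$, and a dot for the Euclidean product in $\R^3$. We assume only that $P=\sum_ip_i$ is future timelike, with mass $M>0$. For physical constituents this excludes only an exactly collinear set of massless particles.

Two jets are \emph{equivalent}, $X\sim\tilde X$, if they differ by a permutation and an orthochronous Lorentz transformation, parity included. The labels and the Gram matrix $\mk{p_i}{p_j}$ determine a jet up to equivalence, since they give the energies and spatial inner products in its rest frame. A function is \emph{invariant} if it takes equal values on equivalent jets.

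\subsection{Model}
\subsubsection{Taggers}
Each particle carries one four-vector $x_i$, initially $p_i$, and a list of scalars $h_i$, initially an embedding of $s_i$. A sequence of blocks updates both. The output is $\rho(\frac1N\sum_ih_i)$ for a read-out function $\rho$. Each block reads the edge data
\begin{equation}
e_{ij}=\big(h_i,\;h_j,\;\mk{x_i}{x_j},\;\mk{x_i-x_j}{x_i-x_j}\big)
\end{equation}
and applies the following two layers simultaneously.

\subsubsection{Combination layer (CoLa)}
The vectors are replaced by linear combinations,
\begin{equation}\label{cola}
x_i\leftarrow x_i+\sum_{j=1}^NC(e_{ij})\,x_j .
\end{equation}

\subsubsection{Lorentz layer (LoLa)}
The scalars collect the invariants,
\begin{equation}\label{lola}
h_i\leftarrow U\Big(h_i,\sum_{j=1}^Nm(e_{ij})\Big).
\end{equation}
These are Eqs.~(3.2)--(3.4) of Ref.~\cite{LN}, where the sums also include $j=i$. In that notation, take $\phi_e=(C/c,2m)$, let $\phi_x$ select the first component, and put $\phi_m=1/2$ and $\phi_h=U-h_i$. The logarithmic rescaling of the inputs used there is invertible and can be absorbed in $\phi_e$.

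We first construct continuous functions $C,m,U,\rho$. MLPs with a continuous non-polynomial activation approximate these uniformly on compact sets~\cite{Leshno}. By induction over the blocks, the whole network is then approximated uniformly on any compact set of jets, at the same depth.

\section{Analysis of Jet Substructure}\label{analysis}
Fix two jets $X,\tilde X$ with $N$ particles each. We build a six-block network whose outputs agree only if $X\sim\tilde X$.

\subsection{Data Pre-processing}
\begin{lemma}\label{program}
In each block, $C$ can be prescribed arbitrarily on the edge data occurring in the two jets. The new $h_i$ can be chosen as one real number that encodes the multiset $\{e_{ij}\}_{j}$ injectively, and such that $\sum_ih_i$ determines the multiset $\{h_i\}_i$. Polynomials $C,m,U$ of degree less than $2N^2$ suffice.
\end{lemma}
\begin{proof}
At most $2N^2$ edge values occur. Number them, and let $m=(N+1)^k$ on the $k$th. The digits of $\sum_jm(e_{ij})$ in base $N+1$ are the multiplicities. Number the resulting sums, and let $U=(N+1)^l$ on the $l$th. Any values at $2N^2$ or fewer points can be interpolated in degree less than $2N^2$.
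\end{proof}

We make this choice of $m$ and $U$ in every block. A particle quantity is called \emph{known} if it is the same function of the current $h_i$ in both jets. A pair quantity is known if it is the same function of the current $e_{ij}$. Known pair quantities can serve as coefficients in~\eqref{cola}, and their multiset over $j$ is known after the block. Known particle quantities stay known. If the multisets $\{h_i\}$ of the two jets ever differ, so do the final means.

\medskip\noindent{\bf Block 1.} Take $C=0$. With $Q=\sum_j\mk{p_j}{p_j}$, the sums
\[
\sum_j\mk{p_i}{p_j}=\mk{p_i}{P},\qquad
\sum_j\big(\mk{p_i-p_j}{p_i-p_j}+2\mk{p_i}{p_j}\big)=N\mk{p_i}{p_i}+Q
\]
become known. Summing over $i$ gives $M^2$ and $2NQ$. If either differs between the jets, they are separated, so assume that both agree. Write $p_i=(E_i,q_i)$ in the rest frame of each jet. Then $\lambda_i=(s_i,E_i,|q_i|)$ is known.

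Let $S$ be the set of distinct directions $n_i=q_i/|q_i|$ with $q_i\ne0$. The \emph{colour} $\kappa(n)$ is the multiset of the $\lambda_i$ with $n_i=n$. It determines the number $k(n)$ of particles in that direction. The particles at rest are described by their $\lambda_i$. It therefore suffices to recover $(S,\kappa)$ up to an orthogonal map.

\medskip\noindent{\bf Block 2.} The products $q_i\cdot q_j=E_iE_j-\mk{p_i}{p_j}$ are known, so the colours become known. Take $C(e_{ij})=-E_i/M$, which gives $x_i=(0,q_i)$. From now on all vectors are spatial, and $e_{ij}$ supplies $x_i\cdot x_j$ and $|x_i|^2+|x_j|^2$. We set $C=0$ whenever $i$ or $j$ is at rest.

\medskip\noindent{\bf Block 3.} The \emph{profile} of each direction $n$, meaning its colour together with the multiset $\{(\kappa(n'),n\cdot n')\}_{n'\in S}$, becomes known. Take
\[
C(e_{ij})=\frac{1-|q_i|}{k(n_j)\,|q_j|}\quad\text{if } n_i\cdot n_j=1,
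\]
and zero otherwise. This gives $x_i=n_i$. Particles with the same direction now carry the same vector, and the weights $1/k(n_j)$ turn sums over particles into sums over $S$.

\subsection{Methodology}
A coloured set is \emph{balanced} if, for every $n\in S$, every colour $\kappa_*$ and every real $a_*$, the vector
\begin{equation}\label{v}
v(n)=\sum_{n':\ \kappa(n')=\kappa_*,\ n\cdot n'=a_*}(n'-a_*n)
\end{equation}
vanishes. If both sets are balanced, we take $C=0$ in the remaining blocks and use Section~\ref{secbal}.

Otherwise choose $\kappa_*,a_*$ for which $v$ is nonzero somewhere, and use them in both jets. Note that $v(n)\cdot n=0$. Multiply $v$ by a common constant so that its smallest nonzero length over both jets is $1$. Thus
\begin{equation}\label{gap}
v(n)=0\quad\text{or}\quad|v(n)|\ge1\qquad\text{for every direction of either jet.}
\end{equation}

\medskip\noindent{\bf Block 4.} Replace $n$ by $y(n)=n+t\,v(n)$, with $t$ chosen below. This has the form~\eqref{cola}, because the number of terms in~\eqref{v} is determined by the profile.

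Write $v=v(n)$ and $v'=v(n')$. Define the \emph{type} of the ordered pair $(n,n')$ to be $\tau=(\kappa(n'),a,\sigma,d,\ell)$, where
\[
a=n\cdot n',\qquad \sigma=n\cdot v'+v\cdot n',\qquad d=v\cdot v',\qquad \ell=|v|^2+|v'|^2 .
\]
The new edge data contain
\begin{equation}\label{edge}
y(n)\cdot y(n')=a+\sigma t+dt^2,\qquad |y(n)|^2+|y(n')|^2=2+\ell t^2 .
\end{equation}
Let $N_\tau(n)$ count the $n'$ for which $(n,n')$ has type $\tau$, and let $u_\tau(n;t)$ be the sum of their $y(n')$. Introduce a parameter $\xi_\tau$ for each type occurring in either jet, and put
\begin{equation}\label{z}
z(n)=\sum_\tau\xi_\tau u_\tau(n;t),\qquad
|z(n)|^2=\sum_{\tau,\tau'}\xi_\tau\xi_{\tau'}\,u_\tau(n;t)\cdot u_{\tau'}(n;t).
\end{equation}
The scalars in~\eqref{edge} and~\eqref{z} form a finite list of polynomials in $(t,\xi)$. Choose $(t,\xi)$ so that distinct polynomials in this list take distinct values. Each value then identifies its polynomial. In particular, the types are known after block 4.

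\medskip\noindent{\bf Block 5.} The counts $N_\tau(n)$ become known. Take $C(e_{ij})=(\xi_\tau-\mathbf 1_{a=1})/k(n_j)$, which replaces $y(n)$ by $z(n)$.

\medskip\noindent{\bf Block 6.} Take $C=0$. On an edge with $|x_i-x_j|=0$, such as $j=i$, we have $x_i\cdot x_j=|z(n_i)|^2$. Hence all the products $u_\tau(n;t)\cdot u_{\tau'}(n;t)$ become known \emph{as polynomials in $t$}.

\subsection{Unbalanced Jets}
\begin{lemma}\label{unbal}
Let $n\in S$ satisfy $|v(n)|=1$. Suppose that $\tilde n\in\tilde S$ has the same counts $N_\tau$ and the same polynomials $u_\tau\cdot u_{\tau'}$ as $n$. Then a colour-preserving orthogonal map takes $S$ onto $\tilde S$.
\end{lemma}
\begin{proof}
\emph{Alignment.} The only pair $(n,n')$ with $a=1$ is $(n,n)$, and it has $\ell=2|v(n)|^2$. Hence $|\tilde v(\tilde n)|=1$. Choose orthonormal coordinates in each jet with $n=\tilde n=(1,0,0)$ and $v(n)=\tilde v(\tilde n)=(0,1,0)$. A direction of type $\tau$ relative to $n$ has
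\[
n'=(a,b,c),\qquad v(n')=(\sigma-b,\,d,\,f)
\]
for some $b,c,f$. Summing over such directions, put $B_\tau=\sum b$ and $\omega_\tau(t)=\sum(c+tf)$. Then
\begin{equation}\label{u}
u_\tau=\big(N_\tau a+t(N_\tau\sigma-B_\tau),\;\;B_\tau+tN_\tau d,\;\;\omega_\tau(t)\big).
\end{equation}

The vector $n$ is one of the $u_\tau(n;0)$. By~\eqref{v}, $v(n)$ is therefore a linear combination of the $u_\tau(n;0)$, with coefficients fixed by the types and counts. So $B_\tau=v(n)\cdot u_\tau(n;0)$ is the same in both jets, and so are the first two components of~\eqref{u}. It follows that $\omega_\tau\omega_{\tau'}=\tilde\omega_\tau\tilde\omega_{\tau'}$ for all $\tau,\tau'$. Since $\R[t]$ has no zero divisors, $\tilde\omega_\tau=\pm\omega_\tau$ with one sign for all $\tau$. Reflect the third axis of $\tilde S$ if necessary. Now, for every type, the four numbers
\[
N_\tau,\qquad\textstyle\sum b,\qquad\sum c,\qquad\sum f
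\]
agree in the two jets. We show that they determine the directions of that type.

\emph{At most four candidates.} Put $r=(c,f)^T$. The equations $|n'|^2=1$, $n'\cdot v(n')=0$ and $|v(n')|^2=\ell-1$ say that
\begin{equation}\label{W}
rr^T=W(b):=\begin{pmatrix}1-a^2-b^2&(a-d)b-a\sigma\\(a-d)b-a\sigma&\ell-1-d^2-(\sigma-b)^2\end{pmatrix}.
\end{equation}
The matrix $W(b)+b^2I$ is affine in $b$, so its smallest eigenvalue is concave. The smallest eigenvalue of $W(b)$ is therefore strictly concave and has at most two zeros $b_1,b_2$, which depend only on $\tau$. By~\eqref{W}, every direction of the type has $b$ equal to one of them.

The numbers $N_\tau$ and $\sum b$ fix the number $\nu_k$ of directions with $b=b_k$. For these directions, \eqref{W} fixes $r=\pm r_k$, where $r_k=(c_k,f_k)^T$. They are distinct points among $(a,b_k,\pm c_k)$, so they are determined unless $\nu_k=1$ and $c_k\ne0$. Call such an index $k$ ambiguous.

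\emph{The signs.} An index that is not ambiguous contributes zero to $\sum c$. If exactly one index is ambiguous, $\sum c$ therefore fixes its sign. If both are, then $\sum r=\pm r_1\pm r_2$ with $r_1,r_2\neq0$. These four vectors are distinct unless $r_1=\pm r_2$.

Suppose that $r_1=\pm r_2$, so that $W(b_1)=W(b_2)$. The first diagonal entry gives $b_2=-b_1\ne0$. The second then gives $\sigma=0$, and the off-diagonal entry gives $a=d$. Thus $c_1f_1=0$, and so $f_1=0$. For this direction,
\[
|v(n')|^2=b_1^2+a^2=1-c_1^2 .
\]
This lies strictly between $0$ and $1$, contradicting~\eqref{gap}.

The two jets thus have the same directions of each type. The type includes the colour, which proves the lemma.
\end{proof}

\subsection{Balanced Jets}\label{secbal}
Summing~\eqref{v} over colours shows that a balanced coloured set is also balanced without colours. Leech's theorem~\cite{Leech} (see also~\cite{CEKS,Dym}) states that a finite balanced subset of the sphere with at least three points is one of the following:
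\begin{enumerate}
\item[(i)] a regular polygon on a great circle, with both poles or neither;
\item[(ii)] a union of one or more of the sets of vertices, face centres and edge midpoints of a regular polyhedron, projected to the sphere.
\end{enumerate}
A smaller balanced set is empty, a point or an antipodal pair.

We count the octahedron under (i), as a square with poles. Let $\mathcal O,\mathcal C,\mathcal K$ be the orbits of the directions $(1,0,0)$, $(1,1,1)$, $(1,1,0)$ under the symmetries of the cube. Their sizes are $6,8,12$, and $\mathcal C=\mathcal T\cup-\mathcal T$ for a tetrahedron $\mathcal T$. Let $\mathcal I,\mathcal D,\mathcal J$ be the $12$ vertices, $20$ face centres and $30$ edge midpoints of an icosahedron. The sets in (ii) are $\mathcal T$, $\mathcal T\cup\mathcal O$, and the unions within each half of Table~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{||c|ccc||c|ccc||}
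\hline
&$\mathcal O$&$\mathcal C$&$\mathcal K$&&$\mathcal I$&$\mathcal D$&$\mathcal J$\\
\hline\hline
$\mathcal O$&90 (4)&54.7 (4)&45 (4)&$\mathcal I$&63.4 (5)&37.4 (5)&31.7 (5)\\
$\mathcal C$&54.7 (3)&70.5 (3)&35.3 (3)&$\mathcal D$&37.4 (3)&41.8 (3)&20.9 (3)\\
$\mathcal K$&45 (2)&35.3 (2)&60 (4)&$\mathcal J$&31.7 (2)&20.9 (2)&36 (4)\\
\hline
\end{tabular}
\caption{Smallest positive angle, in degrees, from a point of the row orbit to the column orbit, with the number of points at that angle.}
\label{tab}
\end{table}

\begin{lemma}[cf.~\cite{Dym}]\label{bal}
Two balanced coloured sets with the same multiset of profiles are related by a colour-preserving orthogonal map.
\end{lemma}
\begin{proof}
The case $|S|\le2$ is immediate.

\emph{The underlying set.} The size and the smallest angle determine $S$. Within (ii), the only repeated sizes are $12$, with angles $60^\circ$ and $63.4^\circ$, and $20$, with angles $35.3^\circ$ and $41.8^\circ$. In (i), a set of $k$ points has smallest angle $360^\circ/k$ without poles, and the larger angle $\min(90^\circ,360^\circ/(k-2))$ with poles, where $k\ge5$. Every set in (ii) with $k\ge8$ has smallest angle above $360^\circ/(k-2)$, and the tetrahedron differs from the square.

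\emph{Colours in case (i).} Balance about a polygon vertex forces its two polygon neighbours to share a colour, and likewise the two poles. The colouring of the polygon is thus constant or alternating. For an $m$-gon with poles and $m\ne4$, the poles are the only points orthogonal to exactly $m$ others, so the profiles identify their colour. For the octahedron, opposite points share a colour, and every permutation of the three axes is an isometry. In each case the colouring is fixed up to isometry.

\emph{Colours in case (ii).} A circle about a point of $S$ can meet two different orbits of Table~\ref{tab} only if its radius is $90^\circ$. Indeed, the cubic orbits have rational representatives of squared lengths $1,3,2$, and a common nonzero cosine would make a ratio of two lengths rational. The icosahedral orbits have representatives over $\mathbb Q(\sqrt5)$ of squared lengths $(5+\sqrt5)/2,\,3,\,1$, and no ratio of two of these is a square in that field.

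On each circle, every colour class has its centroid on the axis. If the circle carries two opposite points, a regular triangle or a regular pentagon, these points therefore have one colour. If it carries a rectangle, opposite corners have one colour. We apply this to each orbit.
\begin{itemize}
\item Any three vertices of $\mathcal T$ share a colour, so $\mathcal T$ has one colour. The same holds for $-\mathcal T$.
\item In $\mathcal I$ and $\mathcal D$, all neighbours of a vertex share a colour. The edge graphs are connected and have odd cycles, so each orbit has one colour.
\item In $\mathcal K$ and $\mathcal J$, the four neighbours of a point form a rectangle. So points two steps apart on an equatorial hexagon or decagon share a colour. Join such points. The component of a point is invariant under the two-step rotations of both polygons through it. These generate the tetrahedral or icosahedral rotation group, which is transitive on the orbit. Each orbit therefore has one colour.
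\item The orbit $\mathcal O$ occurs together with $\mathcal T$, $\mathcal C$ or $\mathcal K$. The points of $\mathcal O$ nearest to any point of that set share a colour. These overlapping groups connect $\mathcal O$, so it has one colour.
\end{itemize}
If several orbits occur, the number of nearest neighbours identifies the orbit of a point. It is $4,3,2$ for $\mathcal O,\mathcal C,\mathcal K$ and $5,3,2$ for $\mathcal I,\mathcal D,\mathcal J$. In $\mathcal T\cup\mathcal O$ it is $3$ for $\mathcal T$ and $2$ for $\mathcal O$. The profiles thus fix all colours, up to exchanging those of $\mathcal T$ and $-\mathcal T$ in $\mathcal C$. The map $n\mapsto-n$ performs that exchange and preserves $\mathcal O$ and $\mathcal K$.
\end{proof}

\section{Results and discussion}
Consider six-block networks with one scalar channel, initially $h_i=s_i$, and with polynomials $C,m,U$ of degree less than $2N^2$. Let $\theta$ be the vector of their coefficients, and let $f_\theta(X)$ be the final mean of the $h_i$. It is a polynomial in $\theta$ and the momenta.

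\begin{theorem}\label{complete}
Six-block LorentzNet is complete. More precisely, if $X\not\sim\tilde X$ have $N$ particles each, then $f_\theta(X)-f_\theta(\tilde X)$ is a nonzero polynomial in $\theta$.
\end{theorem}
\begin{proof}
Jets of different multiplicity are separated by a constant message. Otherwise use the network of Section~\ref{analysis}, and suppose that its outputs agree. By Lemma~\ref{program}, the multisets of final scalars agree, and hence so do those of the $\lambda_i$ and of the profiles. If both coloured sets are balanced, Lemma~\ref{bal} applies. If not, a direction with $|v|=1$ in one jet has a partner with the same known quantities in the other, and Lemma~\ref{unbal} applies. Either way $X\sim\tilde X$, a contradiction.
\end{proof}

\subsection{Signal Efficiency and Background Rejection}
Let $P_S,P_B$ be any Borel probability distributions on a Borel set of jets. They need not have densities or bounded multiplicity. A \emph{test} $\varphi$ is a Borel function with values in $[0,1]$, giving the probability of accepting a jet. Its efficiencies are $\epsilon_S(\varphi)=\int\varphi\,dP_S$ and $\epsilon_B(\varphi)=\int\varphi\,dP_B$. As usual, a cut on a classifier output may be randomised at ties.

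\begin{theorem}\label{roc}
For every $\varepsilon\in(0,1)$ there is a single six-block LorentzNet with the following property. For every $\alpha\in[\varepsilon,1]$, the cut $\chi$ on its output with $\epsilon_B(\chi)=\alpha$ satisfies
\[
\epsilon_S(\chi)\ge\epsilon_S(\varphi)-\varepsilon
\quad\text{for all invariant tests $\varphi$ with }\epsilon_B(\varphi)\le\alpha .
\]
In particular, its AUC is within $2\varepsilon$ of the invariant optimum.
\end{theorem}
\begin{proof}
Put $\mu=(P_S+P_B)/2$. Let $R=dP_S/d(P_S+P_B)\in[0,1]$, with the derivative taken on the $\sigma$-algebra of invariant Borel sets. For invariant tests,
\[
\epsilon_S(\varphi)=2\int\varphi R\,d\mu,\qquad\epsilon_B(\varphi)=2\int\varphi\,(1-R)\,d\mu .
\]

\emph{Approximation of $R$.} Fix $\delta>0$, and choose $N_0$ with $\mu(N>N_0)<\delta$. Restrict to $N\le N_0$ and use polynomials of degree less than $2N_0^2$. Add scalar channels that compute $N$ and $\sum_j\mk{p_i}{p_j}^k$, $1\le k\le N_0^2$, in the first block and then keep their values. Let $\Phi_\theta$ be the vector of all pooled channels, including $f_\theta$.

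By Newton's identities, the added channels determine the multiset of Gram entries. They therefore leave only finitely many equivalence classes that can be confused with a given $X$. By Theorem~\ref{complete}, for each $X$ almost every $\theta$ satisfies
\begin{equation}\label{ident}
\Phi_\theta(\tilde X)=\Phi_\theta(X)\ \Longrightarrow\ \tilde X\sim X\qquad\text{for all }\tilde X .
\end{equation}
The set of $(X,\theta)$ satisfying~\eqref{ident} is semialgebraic, hence Borel. Fubini's theorem gives one $\theta$ for which~\eqref{ident} holds for $\mu$-almost every $X$ with $N\le N_0$.

Lusin's theorem gives a compact set $K$ of such jets, with $\mu(K)>1-2\delta$, on which $R$ is continuous. By~\eqref{ident}, $R$ is constant on the fibres of $\Phi_\theta$ in $K$. Since $K$ is compact, $R=\rho\circ\Phi_\theta$ on $K$ for a continuous $\rho$. Extend $\rho$ continuously and replace all functions by MLPs, with a final sigmoid. We obtain an output $g\in[0,1]$ with $|g-R|<\delta$ on $K$. Thus $\Delta:=\int|g-R|\,d\mu\le3\delta$.

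\emph{The ROC curve.} We follow the Neyman--Pearson argument. Let $g_0\in[0,1]$ be the cut value of $\chi$. Pointwise $(\varphi-\chi)(g-g_0)\le0$, so $\int(\varphi-\chi)(R-g_0)\,d\mu\le\Delta$. In terms of efficiencies,
\[
(1-g_0)\big[\epsilon_S(\varphi)-\epsilon_S(\chi)\big]\le g_0\big[\epsilon_B(\varphi)-\alpha\big]+2\Delta\le2\Delta .
\]
Also $\alpha=2\int\chi(1-R)\,d\mu\le2(1-g_0)+2\Delta$. With $\delta=\varepsilon^2/24$, these inequalities give
\[
\epsilon_S(\varphi)-\epsilon_S(\chi)\le\frac{4\Delta}{\alpha-2\Delta}<\varepsilon .
\]
Integrating over $\alpha$ gives the bound on the AUC.
\end{proof}

In practice the beams $(1,0,0,\pm1)$ are appended to the jet. Give them two labels of their own. Equivalence then reduces to permutations and the group $O(2)$ of rotations and reflections that fix the beams. If $P_S$ and $P_B$ have this symmetry, averaging any test over $O(2)$ preserves both efficiencies. Theorem~\ref{roc} then compares the network with \emph{every} classifier of the unordered constituents. This includes the LoLa, MLP, BDT and likelihood methods of Ref.~\cite{Ahmed} and all later taggers, when they are computed from the same inputs.

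\subsection{Uniform Approximation}
Universality is usually derived from completeness by running many networks in parallel. One vector channel does not allow this. We run the networks in series instead, with updates small enough to be injective.

\begin{theorem}\label{univ}
Let $K$ be a compact set of $N$-particle jets. There is a network with $6(8N+1)$ blocks and $8N+1$ scalar channels whose pooled scalars separate all inequivalent jets in $K$ simultaneously. LorentzNets of this depth approximate every continuous invariant function on $K$ uniformly.
\end{theorem}
\begin{proof}
Put $H=8N+1$. Within the open set of jets, choose finite unions of closed balls $K_0\subset K_1\subset K_2$, each in the interior of the next, with $K\subset K_0$. Let $T_\theta$ be the map that the six blocks of $f_\theta$ induce on the vectors, with the labels kept. It is polynomial, commutes with Lorentz transformations and permutations, and satisfies $T_0=\mathrm{id}$. For $\theta$ in a small cube $\Theta$ about $0$, any composition of at most $H$ such maps sends $K_0$ into $K_1$, and $T_\theta K_1\subset K_2$.

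For a smaller cube, $T_\theta$ preserves inequivalence on $K_1$. Indeed, suppose $T_\theta X=\gamma T_\theta\tilde X=T_\theta(\gamma\tilde X)$ for a symmetry $\gamma$. The total momenta in $K_2$ form a compact set of timelike vectors, so $\gamma$ lies in a compact set depending only on $K_2$. Thus $X$ and $\gamma\tilde X$ have the same labels and lie in a fixed ball. On this ball $T_\theta-\mathrm{id}$ has Lipschitz constant below $1$ for small $\theta$. Hence $X=\gamma\tilde X$.

Now run $H$ six-block stages in succession, with parameters $\theta_1,\dots,\theta_H\in\Theta$. Stage $k$ uses only the $k$th scalar channel, which starts at $s_i$. We use the dimension count of Ref.~\cite{DG}. Let $Z$ be the semialgebraic set of $(X,\tilde X,\theta_1,\dots,\theta_H)$ such that $X\not\sim\tilde X$ lie in $K_0$ and all $H$ pooled outputs agree.

For a fixed pair and fixed earlier parameters, the inputs to stage $k$ are inequivalent jets. Theorem~\ref{complete} then confines $\theta_k$ to a proper algebraic subset. Therefore
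\[
\dim Z\le8N+H(\dim\Theta-1)<H\dim\Theta .
\]
Almost every point of $\Theta^H$ lies outside the projection of $Z$, which proves the first claim. By compactness, every continuous invariant function on $K$ factors continuously through the pooled scalars. Approximation by MLPs gives the second claim.
\end{proof}

\subsection{Taggers Without Vectors}\label{scalar}
PELICAN~\cite{PELICAN} starts from the Gram matrix. It alternates entrywise functions with the $15$ permutation-equivariant linear maps between matrices, and pools at the end. The following example adapts the Euclidean counterexamples of Refs.~\cite{PC,Li} to massless particles.

\begin{proposition}\label{pelican}
There are two inequivalent jets of six identical massless particles on which every PELICAN without reference vectors has the same output. The same holds for every network~\eqref{cola}--\eqref{lola} with $C=0$.
\end{proposition}
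\begin{proof}
Take the momenta $\frac M6(1,\pm n_k)$, $k=1,2,3$, where the unit vectors satisfy $n_k\cdot n_l=\zeta$ for $k\ne l$. For $\zeta=-\frac12$ the six directions form a planar hexagon. For $\zeta=\frac12$ they span $\R^3$. In both jets, each row of the Gram matrix $G$ is a permutation of
\[
\tfrac{M^2}{72}\,(0,1,1,3,3,4),
\]
with the zero on the diagonal.

We claim that every channel has the form $F(G_{ij})$, with the same $F$ in both jets. Entrywise functions and transposition preserve this form. The other equivariant maps take diagonal entries, row sums, column sums, the trace or the total sum. These are constants common to both jets. They are copied to all entries or to the diagonal, which is the set $G_{ij}=0$. This proves the claim, so the pooled outputs agree. For $C=0$, induction shows that all $h_i$ in both jets are equal.
\end{proof}

If these two jets are the signal and the background, such taggers have AUC $\frac12$, while LorentzNet attains $1$. The rest-frame $D$-parameter is $\det(n_k\cdot n_l)=(1-\zeta)^2(1+2\zeta)$, which equals $0$ and $\frac12$. These taggers must therefore miss this standard event shape by at least $\frac14$ on one of the jets. The proposition makes no claim about PELICAN with beams.

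\subsection{The Euclidean Network}
EGNN~\cite{EGNN} acts on labelled points with edge data $e_{ij}=(h_i,h_j,|x_i-x_j|^2)$. It uses the scalar update~\eqref{lola} and the move $x_i\leftarrow x_i+\sum_jC(e_{ij})(x_i-x_j)$. The term $j=i$ adds no information here, and Lemma~\ref{program} holds unchanged.

\begin{theorem}
There is an absolute constant $L$ such that EGNN with $L$ layers, on the fully connected graph, separates any two labelled clouds in $\R^3$ that are not related by an isometry and a permutation.
\end{theorem}
\begin{proof}
We may assume equal sizes. Centre both clouds, so that $\sum_iq_i=0$, and take the network of Section~\ref{analysis} for the jets $p_i=(1,q_i)$. At each stage its time components are all $1$ or all $0$. Its spatial parts evolve as $x\leftarrow(I+F_l)x$, where $F_l$ is the coefficient matrix of block $l$.

While both clouds are centred, three EGNN layers imitate one block. The first records $\sum_j|x_i-x_j|^2=N|x_i|^2+\sum_j|x_j|^2$. This either separates the clouds or makes all norms and inner products known. The second records the scalar output of the block and the row sums $r_i=\sum_j(F_l)_{ij}$. The third performs the move, with $C(e_{ij})=r_i/N-(F_l)_{ij}$. If the clouds stay centred throughout, the proof of Theorem~\ref{complete} applies.

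Otherwise stop just before the first move, say in block $k$, that displaces a centroid. Put
\[
\beta=(I+F_1)^T\cdots(I+F_k)^T(1,\dots,1)^T,\qquad w=\sum_j\beta_jq_j .
\]
Then $w\ne0$ in at least one cloud. To recover the overwritten edge data, multiply the function $C$ of each layer so far by its own parameter, and keep a copy of each scalar. The current $e_{ij}$ are polynomials in these parameters. Choose values at which distinct polynomials differ. Each $e_{ij}$ then determines its polynomial. Evaluation at the points $(1,\dots,1,0,\dots,0)$ gives the edge data of all layers of the unmodified network.

Thus $q_i\cdot q_j$ and the entries of $F_1,\dots,F_k$ are known. A bounded number of layers with $C=0$ make $\beta_i$ and $w\cdot q_i$ known. If $|w|^2=\sum_i\beta_i\,w\cdot q_i$ differs between the clouds, they are separated. Otherwise the heights along $w$, the distances from that axis and the unsigned azimuthal angles between off-axis points are known. Include height and distance in the labels.

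We finish with the planar reflection argument of Ref.~\cite{DR}. One layer records, at each off-axis point, the multiset of (label, unsigned angle) pairs. Another layer records these multisets for pairs of points. Suppose that the outputs still agree. If all angles are $0$ or $\pi$, the labels and one such multiset, if there is any, determine the cloud. Otherwise pick two points at the smallest positive angle. The other cloud has a matching pair and the same smallest angle. Align the axes and these pairs by an isometry.

For each label, the difference of the two azimuthal counting functions is odd under reflection in either chosen azimuth. It vanishes at those azimuths by oddness, and between them by minimality. The reflected copies of this arc cover the circle, so the difference is zero. The points on the axis are fixed by their labels, and the clouds are congruent.
\end{proof}

\section{Conclusion}
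One four-vector per particle and six blocks of combination and Lorentz layers suffice to separate any two inequivalent jets. They also suffice to approach the optimal invariant ROC curve for any signal and background. Without the vector updates both statements fail, as they do for PELICAN without reference vectors. Stored frames, cross products and higher tensors are not needed for completeness.

These results concern what the network can represent. They do not give a new numerical AUC on the reference sample, and they do not show that the published width or a particular training procedure reaches the optimum. It also remains open whether the uniform approximation of Theorem~\ref{univ} is possible at a depth independent of $N$.

\end{document}
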